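\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\jj}{\mathsf j}
\newcommand{\ar}{\mathsf a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

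\begin{document}

\title[Steinberg's theorem for reflection Hopf algebras]
{Steinberg's theorem for\\ reflection Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the Jacobian of a reflection Hopf algebra is a product
of elements of degree one. It is for groups acting on Cohen-Macaulay
quantum polynomial rings. It is not in general, and a reflection Hopf
algebra need not have any reflecting hyperplane at all.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{xxsec0}

Let $G$ be a finite reflection group acting on
${\mathbb C}[x_1,\cdots,x_n]$. For each reflecting hyperplane choose a
defining linear form $\alpha$, and let $e_\alpha$ be the order of the
pointwise stabilizer of the hyperplane. A theorem of Steinberg \cite{Ste}
says that the Jacobian determinant of the basic invariants is a scalar
multiple of the first of the two products
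\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
\prod_{\alpha}\alpha^{e_\alpha-1}
\qquad{\text{and}}\qquad
\prod_{\alpha}\alpha .
\end{equation}
These products generate the modules of semi-invariants of weights
$\det^{-1}$ and $\det$, respectively \cite{Sta}. So the reflection
arrangement can be recovered by factoring a single semi-invariant.

In noncommutative invariant theory the polynomial ring is replaced by an
Artin-Schelter (AS) regular algebra, the group by a semisimple Hopf
algebra, and $\det$ by the homological determinant $\hdet$ of \cite{KKZ3}.
Kirkman and Zhang \cite{KZ} showed that both semi-invariants survive in
this setting. We work over an algebraically closed field $\Bbbk$ of
characteristic zero, and write $f\doteq f'$ if $f$ and $f'$ agree up to a
nonzero scalar. If $H$ acts on $A$ and $\chi:H\to\Bbbk$ is an algebra map,
put
$$A_\chi=\{f\in A\mid h\cdot f=\chi(h)f\ {\text{for all $h\in H$}}\}.$$

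\begin{definition}
\label{xxdef0.1}
Let $A$ be a noetherian AS regular domain generated in degree one, and let
$H$ be a semisimple Hopf algebra acting on $A$ homogeneously and inner
faithfully. If $R:=A^H$ is AS regular, then $H$ is said to act as a
{\it reflection Hopf algebra}. In this case, by \cite[Theorem 0.2]{KZ},
there are nonzero homogeneous elements $\jj$ and $\ar$, unique up to
scalars, with
$$A_{\hdet^{-1}}=\jj R,\qquad A_{\hdet}=\ar R.$$
They are the {\it Jacobian} and the {\it reflection arrangement} of the
action.
\end{definition}

Only a weak version of Steinberg's theorem is obtained in
\cite[Theorem 0.5]{KZ}, and that work leaves the following question open.

\begin{question}
\label{xxque0.2}
Are the Jacobian and the reflection arrangement of a reflection Hopf
algebra products of elements of degree one?
\end{question}

The answer is yes in global dimension two. There $A$ is a twist of
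$\Bbbk[x,y]$ by a graded automorphism, so every homogeneous element
factors into linear forms. The answer is also yes when $H$ is commutative,
that is, for the dual reflection groups of Kirkman, Kuzmanovich and Zhang
\cite{KKZ4}; see \cite{BR,Cr} for recent work on these groups. The reason
is the main idea of \cite{KKZ4}. The covariant ring of a dual reflection
group is a skew Hasse algebra, so each basic semi-invariant is the product
of the labels along a shortest path in a Cayley graph, and the longest
such path, which ends at the {\it mass element}, yields a normal element.
The relation between $\jj$, $\ar$ and the discriminant is studied in
\cite{KZ,Zh}. As far as we know, Question \ref{xxque0.2} has not been
decided for group algebras or for general $H$.

We begin by carrying the idea of \cite{KKZ4} over to group actions. Each
quasi-reflection $g$ of a quantum polynomial ring grades it by a cyclic
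dual reflection group. The Hasse algebra of this grading singles out a
normal element $p_g$, which we call the {\it mirror} of $g$
[Definition \ref{xxdef2.2}]. Mirrors take the place of the linear forms in
\eqref{E0.0.1}. The terms used in the next statement are recalled in
Section \ref{xxsec1}.

\begin{theorem}
\label{xxthm0.3}
Let $A$ be a Cohen-Macaulay quantum polynomial ring, and let $G$ be a
finite group of graded automorphisms such that $A^G$ is AS regular. Let
$\cP$ be the set of mirrors of quasi-reflections in $G$, taken up to
scalars. For $p\in\cP$, let $e_p$ be the order of the group generated by
the numbers $\hdet g$, where $g\in G$ is a quasi-reflection with mirror
$p$.
\begin{enumerate}
\item[(1)]
Each $p\in\cP$ is a normal element, equal to $v$ or $v^2$ for some
$v\in A_1$. The elements of $\cP$ commute up to scalars.
\item[(2)]
$\jj\doteq\prod_{p\in\cP}p^{e_p-1}$ and $\ar\doteq\prod_{p\in\cP}p$.
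\end{enumerate}
As a consequence, $\jj$ and $\ar$ are products of elements of degree one.
\end{theorem}

Our main result is that this fails for Hopf algebras that are neither
commutative nor cocommutative. By a {\it factor} of $w$ we mean any $f$
with $w\in AfA$ of the form $w=ufu'$.

\begin{theorem}
\label{xxthm0.4}
Question {\rm{\ref{xxque0.2}}} has a negative answer.
\begin{enumerate}
\item[(1)]
There is a reflection Hopf algebra of dimension $24$ acting on the skew
polynomial ring $\Bbbk_{-1}[x,y]\otimes\Bbbk[z]$ such that $\jj\doteq\ar$
is not a product of elements of degree one.
\item[(2)]
For every odd $d\geq3$ there is a reflection Hopf algebra $H$ acting on a
skew polynomial ring $A$ in $d^2$ variables such that every factor of
$\jj\doteq\ar$ has degree divisible by $d$.
\item[(3)]
For the actions in part {\rm{(2)}}, there is no pair $0\neq h\in H$,
$v\in A_1$ such that $h\cdot A\subseteq vA$ or $h\cdot A\subseteq Av$.
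\end{enumerate}
In all of these examples $A^H$ is a commutative polynomial ring.
\end{theorem}

The global dimension in part (1) is the least possible. Part (3) bears on
the search for a Shephard-Todd-Chevalley theorem for Hopf actions, which
is asked for in \cite[Section 8]{CKWZ} and \cite[Section 1]{Ki}. A
classical reflection $s$ with root $\alpha$ satisfies
$(1-s)\cdot A\subseteq\alpha A$, and Chevalley's proof rests on this
inclusion. Quasi-reflections and dual reflection groups also give such
pairs $(h,v)$ [Remark \ref{xxrem4.4}]. By part (3), a Hopf algebra can
have regular invariants without having a single one.

Theorem \ref{xxthm0.4} comes from an exact description of what happens to
Steinberg's theorem under twisting. Let $G\subset\GL(V)$ be a finite
reflection group and $\Gamma\subset G$ an abelian subgroup with character
group $\Lambda$. Let $\sigma$ be a bicharacter of $\Lambda$ such that the
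alternating form
$\omega(\lambda,\mu)=\sigma(\lambda,\mu)\sigma(\mu,\lambda)^{-1}$ is
nondegenerate. Twisting by $\sigma$ turns the symmetric algebra of $V$
into a skew polynomial ring $A$, and $\Bbbk G$ into a reflection Hopf
algebra $H$ for $A$. For a root $\alpha\in V$, let
$\Lambda_\alpha\subseteq\Lambda$ be generated by the differences of the
$\Gamma$-weights occurring in $\alpha$. Let $d_\alpha$ be the index in
$\Lambda_\alpha$ of a maximal $\omega$-isotropic subgroup of
$\Lambda_\alpha$.

\begin{theorem}
\label{xxthm0.5}
With this notation, the following hold.
\begin{enumerate}
\item[(1)]
$\jj$ and $\ar$ are products of irreducible elements whose degrees are the
numbers $d_\alpha$.
\item[(2)]
The degree of any factor of $\jj$ or $\ar$ is a nonnegative integer
combination of the $d_\alpha$. Every factorization of $\jj$ or $\ar$
contains a factor of degree at least $\max_\alpha d_\alpha$.
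\item[(3)]
$\jj$ is a product of elements of degree one if and only if $\ar$ is, if
and only if $\omega$ is trivial on every $\Lambda_\alpha$.
\item[(4)]
If $0\neq h\in H$ and $f\in A$ is homogeneous with $h\cdot A\subseteq fA$
or $h\cdot A\subseteq Af$, then $\deg f$ is a nonnegative integer
combination of the $d_\alpha$.
\end{enumerate}
\end{theorem}

The twisting construction is not new. Twists of symmetric groups go back
to Nikshych \cite{Ni}, and twists of monomial reflection groups by
diagonal subgroups are used in \cite{BBJM} to study the mystic reflection
groups of \cite{KKZ2}. The description of a twisted algebra by matrices,
which we use in Section \ref{xxsec3}, is also standard; see
\cite{Da,CS}. The last step of the proof of Theorem \ref{xxthm0.3} follows
Stanley's treatment of relative invariants \cite{Sta}.

We do not know whether the Cohen-Macaulay hypothesis in Theorem
\ref{xxthm0.3} can be dropped. Nor do we characterize reflection Hopf
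algebras, and Theorem \ref{xxthm0.4}(3) suggests the following question.

\begin{question}
\label{xxque0.6}
Can reflection Hopf algebras be characterized by a notion of reflection in
which the linear form $v$ is replaced by a square matrix of linear forms?
\end{question}

The paper is organized as follows. Section \ref{xxsec1} collects the
results that we quote. Mirrors are constructed in Section \ref{xxsec2},
which ends with the proof of Theorem \ref{xxthm0.3}. Section \ref{xxsec3}
treats twisted reflection groups and ends with the proof of Theorem
\ref{xxthm0.5}. The examples proving Theorem \ref{xxthm0.4} are in Section
\ref{xxsec4}.

\section{Preliminaries}
\label{xxsec1}

A connected graded algebra $A$ is {\it AS regular} of dimension $n$ if it
has global dimension $n$ and finite GK-dimension, and if
$\Ext^i_A(\Bbbk,A)$ is zero for $i\neq n$ and one-dimensional for $i=n$,
on both sides. We write $H_M(t)$ for the Hilbert series of $M$. In a
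graded domain, factors of nonzero homogeneous elements are homogeneous.

\begin{definition}
\label{xxdef1.1}
A {\it quantum polynomial ring} of dimension $n$ is a noetherian AS
regular domain $A$ of dimension $n$ with $H_A(t)=(1-t)^{-n}$. It is
{\it Cohen-Macaulay} if
$$\min\{i\mid\Ext^i_A(M,A)\neq0\}+\GKdim M=n$$
for every nonzero finitely generated graded module $M$.
\end{definition}

Let $A$ be a quantum polynomial ring. It is Koszul
\cite[Theorem 5.11]{Sm}, and so is generated in degree one. A finitely
generated graded module $M$ has a finite free resolution. Hence
$(1-t)^nH_M(t)\in{\mathbb Z}[t^{\pm1}]$, and $\GKdim M$ is the order of
the pole of $H_M(t)$ at $t=1$. For $\GKdim M\leq n-1$ put
$$\mult M=\big((1-t)^{n-1}H_M(t)\big)\big|_{t=1}.$$
This is a nonnegative integer. It is additive on short exact sequences,
and it vanishes exactly when $\GKdim M\leq n-2$. For a nonzero homogeneous
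$f$ we have $\mult(A/fA)=\deg f$.

If a semisimple Hopf algebra acts homogeneously on $A$, then $\hdet$ is
the character by which it acts on the one-dimensional space
$\Tor^A_n(\Bbbk,\Bbbk)$. For a graded automorphism $g$ of finite order,
the Koszul resolution gives
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\Tr(g,t):=\sum_{i\geq0}\tr(g|A_i)t^i
=\frac{1}{1-\tr(g|A_1)t+\cdots+(-1)^n(\hdet g)t^n}.
\end{equation}
If this has a pole of order $n$ at $t=1$, then $\tr(g|A_1)=n$ and $g=1$.
One calls $g$ a {\it quasi-reflection} if the pole has order $n-1$
\cite{KKZ1}. In that case the denominator in \eqref{E1.1.1} is
$(1-t)^{n-1}(1-\xi t)$ with $\xi\neq1$, and comparing coefficients gives
\begin{equation}
\label{E1.1.2}\tag{E1.1.2}
\hdet g=\xi,\qquad \tr(g|A_1)=n-1+\xi.
\end{equation}

\begin{theorem}
\label{xxthm1.2}
Let $A$ be a quantum polynomial ring.
\begin{enumerate}
\item[(1)] \cite[Lemmas 1.10 and 1.11]{KKZ1}
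Let $G$ be a finite group of graded automorphisms such that $A^G$ has
finite global dimension. Then $A^G$ is AS regular, and $A$ is a finitely
generated free $A^G$-module on each side.
\item[(2)] \cite[Theorem 3.1]{KKZ1}
Let $g$ be a quasi-reflection. Then the eigenvalues of $g$ on $A_1$ are
either $\xi,1,\cdots,1$ with $\xi\neq1$, or $i,-i,1,\cdots,1$ with
$i^2=-1$. In the second case $g$ is called a mystic reflection.
\item[(3)] \cite[Theorem 6.3]{KKZ2}
If $G$ is a finite abelian group generated by quasi-reflections, then
$A^G$ has finite global dimension.
\end{enumerate}
\end{theorem}

By \eqref{E1.1.2}, $\hdet g$ is the eigenvalue $\xi$ in the first case of
part (2), and $\hdet g=-1$ in the second.

Next we state what we need about Hasse algebras. Let $A$ be a noetherian
AS regular domain generated in degree one. Suppose that
$A=\bigoplus_{\lambda\in L}A^{\lambda}$ is a grading by a finite group $L$
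that is compatible with the ${\mathbb N}$-grading and whose support
generates $L$. Then $L$ is a {\it dual reflection group} for $A$ if the
identity component $A^e$ is AS regular. Let $\Re$ be the set of
$\lambda\neq e$ occurring in $A_1$, and let $l_\Re$ be the word length on
$L$ with respect to $\Re$.

\begin{theorem}\cite[Theorems 0.3 and 0.5]{KKZ4}
\label{xxthm1.3}
Let $L$ be a dual reflection group for $A$.
\begin{enumerate}
\item[(1)]
There are elements $f_\lambda$ of degree $l_\Re(\lambda)$ such that
$A^\lambda=f_\lambda A^e=A^ef_\lambda$ for all $\lambda\in L$.
\item[(2)]
There is a unique element $m\in L$ of maximal length, called the mass
element, and $f_m$ is normal in $A$.
\end{enumerate}
\end{theorem}

Comparing degrees in part (1) shows that
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
f_\lambda f_\mu\doteq f_{\lambda\mu}\quad{\text{whenever}}\quad
l_\Re(\lambda\mu)=l_\Re(\lambda)+l_\Re(\mu).
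\end{equation}
This is the multiplication rule of the skew Hasse algebra of $(L,\Re)$.

\section{Mirrors of quasi-reflections}
\label{xxsec2}

In this section $A$ is a Cohen-Macaulay quantum polynomial ring of
dimension $n$. Modules are graded right modules. A proper graded ideal is
called prime if it satisfies the usual condition for products of graded
ideals.

\begin{lemma}
\label{xxlem2.1}
Let $f\in A$ be nonzero and homogeneous, and let $0\neq v\in A_1$.
\begin{enumerate}
\item[(1)]
Every nonzero submodule $N$ of $A/fA$ has $\mult N\geq1$.
\item[(2)]
The ideal $\ann(A/vA)$, which is the largest two-sided ideal contained in
$vA$, is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\GKdim N\leq n-2$, then $\Hom_A(N,A)=\Ext^1_A(N,A)=0$. Since $fA$
is free, it follows that $\Hom_A(N,A/fA)=0$.

(2) Put $M=A/vA$. Let $N\subseteq M$ be a nonzero submodule and let
$I=\ann N$. Since $\mult M=1$, part (1) gives $\mult(M/N)=0$. Now $MI$ is
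a quotient of $(M/N)\otimes_AI$, and $I$ is a finitely generated left
ideal. So, as a graded vector space, $MI$ is a quotient of a finite sum of
shifts of $M/N$. Hence $\mult(MI)=0$, and $MI=0$ by part (1). Thus all
nonzero submodules of $M$ have the same annihilator. If $MI_1I_2=0$ and
$MI_1\neq0$, then $I_2\subseteq\ann(MI_1)=\ann M$.
\end{proof}

Let $g$ be a quasi-reflection of order $r$. Its eigenspaces grade $A$ by
the group $L$ of $r$th roots of unity. By Theorem \ref{xxthm1.2}(1,3), $L$
is a dual reflection group for $A$. So Theorem \ref{xxthm1.3} provides
elements $f_\lambda$, one for each eigenvalue $\lambda$ of $g$.

\begin{definition}
\label{xxdef2.2}
The {\it mirror} of $g$ is $p_g:=f_{\hdet g}$. Up to a scalar, it is the
element of least degree on which $g$ acts by $\hdet g$.
\end{definition}

Clearly $h(p_g)\doteq p_{hgh^{-1}}$ for every graded automorphism $h$.

\begin{proposition}
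\label{xxpro2.3}
Let $g$ be a quasi-reflection, and write $p=p_g$ and $\xi=\hdet g$.
\begin{enumerate}
\item[(1)]
$p$ is normal. It has degree one if $g$ is not mystic, and it is the
square of an element of degree one if $g$ is mystic.
\item[(2)]
$pA$ is a prime ideal.
\item[(3)]
Let $u\notin pA$ be homogeneous with $g(u)=\eta u$. If $\eta$ is a power
of $\xi$, or if $u$ is normal, then $\eta=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=A^{\langle g\rangle}$. Suppose first that $g$ is not mystic. Then
$\Re=\{\xi\}$, so $p$ has degree one, and $f_{\xi^k}\doteq p^k$ for
$0\leq k<r$ by \eqref{E1.3.1}. From $A=\bigoplus_kp^kB$ and $pB=Bp$ we get
$pA=Ap$. Hence $pA=\ann(A/pA)$ is prime by Lemma \ref{xxlem2.1}(2). All
eigenspaces of $g$ other than $B$ lie in $pA$, which gives (3).

Now suppose that $g$ is mystic. Then $\Re=\{i,-i\}$ and the mass element
is $-1=\xi$. Put $b=f_i$ and $b'=f_{-i}$, which are linearly independent
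elements of degree one. By Theorem \ref{xxthm1.3}(2) and \eqref{E1.3.1},
$p$ is normal and
$$p\doteq b^2\doteq (b')^2.$$
This proves (1). We claim that $\fp:=\ann(A/bA)$ equals $pA$.

We have $pA\subseteq\fp\subseteq bA$. Suppose that $\fp\neq pA$. Since
$\mult(A/pA)=2$, Lemma \ref{xxlem2.1}(1) gives $\mult(A/\fp)\leq1$, and so
$\mult(bA/\fp)=0$. For each homogeneous $w\in A$, left multiplication by
$w$ induces a module map $bA/\fp\to A/bA$. This map is zero by Lemma
\ref{xxlem2.1}(1). Therefore $bA$ is a two-sided ideal. Left
multiplication by $b'$ is then a nonzero endomorphism of $A/bA$. Its image
has multiplicity one, so its kernel has multiplicity zero and vanishes.
This contradicts $(b')^2\in bA$, and the claim is proved. By symmetry,
$\ann(A/b'A)=pA$ as well.

Part (2) now follows from Lemma \ref{xxlem2.1}(2). In part (3), the case
$\eta=-1$ is excluded because the $(-1)$-eigenspace is $pB$. If
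$\eta=\pm i$, then $u$ is normal by hypothesis, and $uA$ is a two-sided
ideal inside $bA$ or $b'A$. The claim gives $u\in pA$, a contradiction.
\end{proof}

Fix a finite group $G$ of graded automorphisms, and let $\cP$ be as in
Theorem \ref{xxthm0.3}. Note that $G$ permutes $\cP$. By Proposition
\ref{xxpro2.3}(2), for $p\in\cP$ and homogeneous $q,w\in A$ with $q$
normal,
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
qw\in pA\quad\Longrightarrow\quad q\in pA\ \ {\text{or}}\ \ w\in pA.
\end{equation}

\begin{lemma}
\label{xxlem2.4}
\begin{enumerate}
\item[(1)]
If $p,q\in\cP$ are distinct, then $q\notin pA$ and $pq\doteq qp$.
\item[(2)]
Every nonzero homogeneous $f\in A$ can be written as
$f=\big(\prod_{p\in\cP}p^{\nu_p}\big)u$, where $u\notin pA$ for all
$p\in\cP$. Moreover $\nu_p=\max\{k\mid f\in p^kA\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $q=pw$. Then $\deg w>0$, and \eqref{E2.3.1} for the ideal
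$qA$ puts $p$ or $w$ in $qA$. This is impossible by degree. So
$q\notin pA$. Since $q$ is normal, we may write $pq=qw$. Then $w\in pA$ by
\eqref{E2.3.1}, and $w\doteq p$ by degree.

(2) Remove left factors belonging to $\cP$ for as long as possible, and
reorder them using part (1). For a fixed $p$ we obtain $f=p^{\nu_p}qu$,
where $q$ is a scalar times a product of other mirrors. By part (1) and
\eqref{E2.3.1}, $qu\notin pA$. Hence $f\notin p^{\nu_p+1}A$.
\end{proof}

\begin{lemma}
\label{xxlem2.5}
Assume that $R=A^G$ is AS regular. Let $\chi$ and $\chi'$ be characters of
$G$ with $A_\chi\neq0$ and $A_{\chi'}\neq0$. If they agree on every
quasi-reflection in $G$, then $\chi=\chi'$.
\end{lemma}

\begin{proof}
Put $\psi=\chi^{-1}\chi'$. Since $A$ is a domain,
$0\neq(A_\chi)^{|G|-1}A_{\chi'}\subseteq A_\psi$. The right $R$-module
$A_\psi$ is a graded summand of $A$, so it is free. For $0\neq w\in A_\psi$,
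left multiplication by $w^{|G|-1}$ embeds it in the noetherian domain $R$.
So it has rank one, and $H_{A_\psi}(t)=t^kH_R(t)$ for some $k\geq0$. By
Molien's formula,
$$(t^k-1)H_R(t)=\frac1{|G|}\sum_{g\in G}\big(\psi(g)^{-1}-1\big)\Tr(g,t).$$
The identity and the quasi-reflections contribute nothing to the sum. So
the right-hand side has a pole of order at most $n-2$ at $t=1$, while
$H_R(t)$ has a pole of order $n$. Thus $k=0$, which means that
$1\in A_\psi$ and $\psi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.3}]
(1) This is Proposition \ref{xxpro2.3}(1) and Lemma \ref{xxlem2.4}(1).

(2) Let $k:\cP\to{\mathbb N}$ be constant on $G$-orbits, and put
$P_k=\prod_pp^{k_p}$. By Lemma \ref{xxlem2.4}(1), $P_k$ is a
$G$-semi-invariant. Let $g\in G$ be a quasi-reflection with mirror $p$,
and write $P_k=p^{k_p}q$. Then $q$ is a normal eigenvector of $g$ that
does not lie in $pA$. By Proposition \ref{xxpro2.3}(3), $g(q)=q$.
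Therefore
\begin{equation}
\label{E2.5.1}\tag{E2.5.1}
g(P_k)=(\hdet g)^{k_p}P_k.
\end{equation}

Let $\epsilon=\pm1$, and let $f$ be the generator of $A_{\hdet^\epsilon}$.
Thus $f=\ar$ if $\epsilon=1$, and $f=\jj$ if $\epsilon=-1$. Let $k_p$ be
the least nonnegative residue of $\epsilon$ modulo $e_p$. As $e_p\geq2$,
this is $1$ or $e_p-1$, respectively. By \eqref{E2.5.1} and Lemma
\ref{xxlem2.5}, $P_k\in A_{\hdet^\epsilon}=fR$.

It remains to show that $\deg f\geq\deg P_k$. Write $f=P_\nu u$ as in
Lemma \ref{xxlem2.4}(2). The function $\nu$ is constant on orbits, because
$f$ is a semi-invariant. By \eqref{E2.5.1}, a quasi-reflection $g\in G$
with mirror $p$ acts on $u$ by $(\hdet g)^{\epsilon-\nu_p}$. This scalar
is $1$ by Proposition \ref{xxpro2.3}(3). Since this holds for all such
$g$, we have $\nu_p\equiv\epsilon\pmod{e_p}$. Hence $\nu_p\geq k_p$ for
every $p$, as required.
\end{proof}

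\section{Twisted reflection groups}
\label{xxsec3}

Let $V$ be a vector space of dimension $n$. Its symmetric algebra $S$ is
the ring of polynomial functions on $V^*$. Let $G\subset\GL(V)$ be a
finite group generated by reflections. Choose one linear form
$\alpha\in V$, called a {\it root}, for each reflecting hyperplane in
$V^*$. Let $\Gamma$, $\Lambda$, $\sigma$ and $\omega$ be as in Theorem
\ref{xxthm0.5}, with $\Lambda$ written additively. For $f\in S$ we write
$f=\sum_\lambda f_\lambda$, where $f_\lambda$ lies in the weight space
$S_\lambda$ on which $\gamma\in\Gamma$ acts by $\lambda(\gamma)$.

\subsection{The action}
\label{xxsec3.1}
Let $\pi_\lambda\in\Bbbk\Gamma$ be the idempotent belonging to $\lambda$.
Since $\sigma$ is a bicharacter,
$$J=\sum_{\lambda,\mu}\sigma(\lambda,\mu)^{-1}\pi_\lambda\otimes\pi_\mu$$
is a Drinfeld twist for $\Bbbk G$. Let $H$ be the Hopf algebra that has
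the same algebra structure and counit as $\Bbbk G$, and has coproduct
$h\mapsto J\Delta(h)J^{-1}$. Let $A$ be the graded vector space $S$ with
the product
$$f*f'=\sum_{\lambda,\mu}\sigma(\lambda,\mu)f_\lambda f'_\mu.$$
In this section $*$ denotes the product of $A$, and juxtaposition the
product of $S$.

\begin{lemma}
\label{xxlem3.1}
$A$ is a skew polynomial ring, $H$ acts on it as a reflection Hopf
algebra, and $A^H=S^G$ as algebras. As elements of the vector space $A=S$,
the Jacobian and the reflection arrangement are the two products in
\eqref{E0.0.1}.
\end{lemma}

\begin{proof}
Take a basis of $V$ consisting of vectors $x_i$ of weights $\lambda_i$.
Then $x_i*x_j=\omega(\lambda_i,\lambda_j)x_j*x_i$, and the ordered
monomials form a basis of $A$. The product $*$ is the product of $S$
preceded by $J^{-1}$, so the action of $\Bbbk G$ makes $A$ an $H$-module
algebra. The algebra $H$ is semisimple and acts faithfully. The invariants
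are $S^G$, which lies in $S_0$, where the two products agree. So $A^H$ is
a polynomial ring.

Twisting is a monoidal equivalence from $\Bbbk G$-modules to $H$-modules.
It carries the Koszul resolution $\bigwedge^\bullet V\otimes S$ of $\Bbbk$
to an $H$-equivariant minimal free resolution
$\bigwedge^\bullet V\otimes A$. Hence $\hdet=\det$. The spaces
$A_{\hdet^{\pm1}}$ are therefore the classical modules of
semi-invariants.
\end{proof}

Let $\cO_1,\cdots,\cO_s$ be the $\Gamma$-orbits of reflecting hyperplanes,
and let $F_i\in S$ be the product of the roots in $\cO_i$. Each $F_i$ is a
weight vector, and on weight vectors the two products agree up to scalars.
Hence
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\ar\doteq F_1*\cdots*F_s,\qquad
\jj\doteq F_1^{*(e_1-1)}*\cdots*F_s^{*(e_s-1)},
\end{equation}
where $e_i=e_\alpha\geq2$ for $\alpha\in\cO_i$.

Let $\Gamma_\alpha\subseteq\Gamma$ be the stabilizer of the line
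$\Bbbk\alpha$. An element of $\Gamma$ stabilizes this line exactly when
all weights of $\alpha$ agree on it. So $\Lambda_\alpha$ is the group of
characters trivial on $\Gamma_\alpha$, and $|\Lambda_\alpha|$ is the size
of the orbit of $\alpha$. As $\omega$ is nondegenerate, $|\Lambda|=N^2$
for an integer $N$, and there is an isomorphism $\theta:\Gamma\to\Lambda$
with
$$\omega(\theta(\gamma),\mu)=\mu(\gamma)\qquad{\text{for all $\mu\in\Lambda$}}.$$
It maps $\Gamma_\alpha$ onto the $\omega$-orthogonal
$\Lambda_\alpha^\perp$ of $\Lambda_\alpha$. The restrictions of $\omega$
to $\Lambda_\alpha$ and to $\Lambda_\alpha^\perp$ have the same radical
$Z=\Lambda_\alpha\cap\Lambda_\alpha^\perp$. We have
$d_\alpha^2=[\Lambda_\alpha:Z]$, and we define the positive integer
$c_\alpha$ by $c_\alpha^2=[\Lambda_\alpha^\perp:Z]$. From
$|\Lambda_\alpha|\,|\Lambda_\alpha^\perp|=N^2$ we obtain
\begin{equation}
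\label{E3.1.2}\tag{E3.1.2}
c_\alpha|\Lambda_\alpha|=Nd_\alpha.
\end{equation}
For $\alpha\in\cO_i$ we write $c_i$ and $d_i$ in place of $c_\alpha$ and
$d_\alpha$.

\subsection{Degrees of factors}
\label{xxsec3.2}
The twisted group algebra $\Bbbk^\sigma\Lambda$ is isomorphic to
$M_N(\Bbbk)$. Choose $u_\lambda\in\GL_N(\Bbbk)$ with
$u_\lambda u_\mu=\sigma(\lambda,\mu)u_{\lambda+\mu}$. Then
$$\rho:A\to M_N(S),\qquad\rho(f)=\sum_\lambda f_\lambda u_\lambda,$$
is an algebra map. Put $\Nm(f)=\det\rho(f)\in S$. This norm is
multiplicative. For homogeneous $f$ it is either zero or homogeneous of
degree $N\deg f$. If $\Gamma$ acts on matrices entrywise, then
\begin{equation}
\label{E3.1.3}\tag{E3.1.3}
\gamma(\rho(f))=u_{\theta(\gamma)}\,\rho(f)\,u_{\theta(\gamma)}^{-1}
\qquad{\text{for all $\gamma\in\Gamma$}}.
\end{equation}
In particular $\Nm(f)\in S^\Gamma$.

\begin{lemma}
\label{xxlem3.2}
Let $f\in A$ be homogeneous with $\Nm(f)\neq0$. Then the multiplicity of a
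root $\alpha$ as a factor of $\Nm(f)$ is divisible by $c_\alpha$.
\end{lemma}

\begin{proof}
Let $M$ be the graded $S$-module $S^N/\rho(f)S^N$. The multiplicity in
question is the length of $M$ localized at the prime $(\alpha)$. This is
the sum over $k\geq0$ of the ranks of the $S/(\alpha)$-modules
$M^{(k)}=\alpha^kM/\alpha^{k+1}M$.

For $\gamma\in\Gamma$ define $\widetilde\gamma:S^N\to S^N$ by
$\widetilde\gamma(w)=u_{\theta(\gamma)}^{-1}\gamma(w)$. This map preserves
degrees, is semilinear over $S$, and commutes with $\rho(f)$ by
\eqref{E3.1.3}. So it acts on $M$, and it acts on each $M^{(k)}$ when
$\gamma\in\Gamma_\alpha$. The maps $\widetilde\gamma$ form a projective
representation, with
$$\widetilde\gamma\,\widetilde\delta
=\omega(\theta(\gamma),\theta(\delta))\,\widetilde\delta\,\widetilde\gamma.$$
An irreducible projective representation of a finite abelian group has
dimension equal to the square root of the index of the radical of its
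commutator form. For $\Gamma_\alpha\cong\Lambda_\alpha^\perp$ this
dimension is $c_\alpha$. So $c_\alpha$ divides the dimension of every
graded piece of $M^{(k)}$. It therefore divides every coefficient of the
polynomial $(1-t)^{n-1}H_{M^{(k)}}(t)$. The value of this polynomial at
$t=1$ is the rank of $M^{(k)}$.
\end{proof}

We say that a homogeneous $f\in A$ is {\it supported on the arrangement}
if $\Nm(f)$ is a nonzero scalar times a product of roots. This property
passes to products and to factors.

\begin{proposition}
\label{xxpro3.3}
Let $f$ be supported on the arrangement. Then
$\Nm(f)\doteq\prod_iF_i^{c_im_i(f)}$ for unique nonnegative integers
$m_i(f)$. These are additive on products, and
$$\deg f=\sum_{i=1}^sm_i(f)\,d_i.$$
Each $F_i$ is supported on the arrangement, with $m_i(F_i)=|\cO_i|/d_i$
and $m_j(F_i)=0$ for $j\neq i$.
\end{proposition}

\begin{proof}
Since $\Nm(f)$ is $\Gamma$-invariant, roots in the same orbit occur in it
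with the same multiplicity. Lemma \ref{xxlem3.2} then gives the integers
$m_i(f)$, and additivity is clear. By \eqref{E3.1.2},
$$N\deg f=\sum_im_i(f)\,c_i|\cO_i|=N\sum_im_i(f)\,d_i.$$
Finally, $F_i$ is a weight vector, so $\Nm(F_i)\doteq F_i^N$, and
$N/c_i=|\cO_i|/d_i$.
\end{proof}

\begin{proposition}
\label{xxpro3.4}
Let $0\neq h\in H$, and let $f\in A$ be homogeneous with
$h\cdot A\subseteq f*A$ or $h\cdot A\subseteq A*f$. Then $f$ is supported
on the arrangement.
\end{proposition}

\begin{proof}
Let $x\in V^*$ have trivial stabilizer in $G$. We first show that
$\Nm(f)(x)\neq0$.

Consider the map $S\to\Bbbk^G$ that sends $b$ to the function
$g\mapsto b(gx)$. It is onto, since the orbit of $x$ is free. It
intertwines the action of $G$ on $S$ with left translation. So the image
of $h\cdot S$ is $h\cdot\Bbbk^G$, which is nonzero and stable under right
translation. Restricting these functions to $\Gamma$ gives a nonzero
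subspace of $\Bbbk^\Gamma$ that is stable under translation. Such a
subspace contains a character of $\Gamma$. Hence there is
$b\in h\cdot S$ for which
$$\gamma\mapsto b(\gamma x)=\sum_\lambda\lambda(\gamma)^{-1}b_\lambda(x)$$
is a character. Then exactly one $b_\lambda(x)$ is nonzero, and the matrix
$\rho(b)(x)\doteq u_\lambda$ is invertible. As $b$ lies in $f*A$ or $A*f$,
the matrix $\rho(f)(x)$ is invertible too.

Thus $\Nm(f)$ is nonzero, and its zero set lies in the union of the fixed
spaces of the nonidentity elements of $G$. Each irreducible component of
the zero set is a hypersurface, so it is a reflecting hyperplane.
\end{proof}

\subsection{Existence of factorizations}
\label{xxsec3.3}
We now show that the degrees allowed by Proposition \ref{xxpro3.3} are
attained.

\begin{proposition}
\label{xxpro3.5}
Each $F_i$ is a product in $A$ of $|\cO_i|/d_i$ irreducible elements of
degree $d_i$.
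\end{proposition}

\begin{proof}
Fix $\alpha\in\cO_i$ and a maximal isotropic subgroup
$\Lambda'\subseteq\Lambda_\alpha$. Let $\Gamma'\subseteq\Gamma$ be the
common kernel of the characters in $\Lambda'$. Then $\Gamma'$ contains
$\Gamma_\alpha$ with index $d_i$. So $\cO_i$ is a union of
$k:=|\cO_i|/d_i$ orbits of $\Gamma'$, each of size $d_i$. Let
$g_1,\cdots,g_k\in S$ be the products of the roots in these orbits, so
that $F_i=g_k\cdots g_1$. For $\nu\in\Lambda$ put
$$S^{[\nu]}=\bigoplus_{\lambda\in\Lambda'}S_{\nu+\lambda}.$$
These are the weight spaces of $\Gamma'$. The $g_j$ are
$\Gamma'$-semi-invariants and are permuted transitively by $\Gamma$ up to
scalars, so they all lie in one space $S^{[\nu]}$.

The restriction of $\sigma$ to $\Lambda'$ is symmetric. Hence there is a
function $\kappa:\Lambda'\to\Bbbk^\times$ with
$\kappa(\lambda)\kappa(\mu)\sigma(\lambda,\mu)=\kappa(\lambda+\mu)$. For
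every $\nu'\in\Lambda$ define a degree-preserving linear map
$$T_{\nu'}:S^{[\nu']}\to A,\qquad
T_{\nu'}(f)=\sum_{\lambda\in\Lambda'}
\kappa(\lambda)\sigma(\nu',\lambda)f_{\nu'+\lambda}.$$
Let $f\in S^{[\nu]}$ and $f'\in S^{[\nu']}$. Expanding
$\sigma(\nu+\lambda,\nu'+\mu)$ and using
$\sigma(\lambda,\nu')=\omega(\lambda,\nu')\sigma(\nu',\lambda)$, we find
$$T_\nu(f)*T_{\nu'}(f')=\sigma(\nu,\nu')\sum_{\lambda,\mu\in\Lambda'}
\kappa(\lambda+\mu)\,\sigma(\nu+\nu',\lambda+\mu)\,
\omega(\lambda,\nu')\,f_{\nu+\lambda}f'_{\nu'+\mu}.$$
The element $\gamma=\theta^{-1}(-\nu')$ satisfies
$\lambda(\gamma)=\omega(\lambda,\nu')$ for all $\lambda$. So the last
identity reads
\begin{equation}
\label{E3.5.1}\tag{E3.5.1}
T_\nu(f)*T_{\nu'}(f')\doteq T_{\nu+\nu'}\big(\gamma(f)f'\big).
\end{equation}
Apply \eqref{E3.5.1} with $\nu'=(j-1)\nu$, $f'=g_{j-1}\cdots g_1$ and
$f=\gamma^{-1}(g_j)$. By induction, $T_{j\nu}(g_j\cdots g_1)$ is a product
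in $A$ of $j$ elements of degree $d_i$. Since $F_i$ is a weight vector,
$T_{k\nu}(F_i)\doteq F_i$, which gives the factorization.

By Proposition \ref{xxpro3.3}, every factor of $F_i$ has degree divisible
by $d_i$. So the factors we have found are irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.5}]
(1) Combine \eqref{E3.1.1} with Proposition \ref{xxpro3.5}.

(2) By \eqref{E3.1.1} and Proposition \ref{xxpro3.3}, $\jj$ and $\ar$ are
supported on the arrangement, and all of their $m_i$ are positive. So the
degree formula of Proposition \ref{xxpro3.3} applies to every factor. In
any factorization and for any $i$, additivity gives a factor $f$ with
$m_i(f)\geq1$, and then $\deg f\geq d_i$.

(3) This follows from parts (1) and (2), because $d_\alpha=1$ exactly when
$\Lambda_\alpha$ is isotropic.

(4) Combine Propositions \ref{xxpro3.4} and \ref{xxpro3.3}.
\end{proof}

\section{Examples}
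\label{xxsec4}

\begin{example}
\label{xxex4.1}
Suppose that $G$ consists of monomial matrices and that $\Gamma$ is
diagonal, as in \cite{BBJM}. A root involves at most two basis vectors, so
$\Lambda_\alpha$ is cyclic and hence isotropic. Steinberg's theorem
therefore holds for all such twists. To make it fail, $\Gamma$ has to be
placed differently relative to the roots.
\end{example}

\begin{example}
\label{xxex4.2}
Let $G=S_4$ permute $t_1,\cdots,t_4$, and let $V$ be the span of
$$x=t_1-t_2,\qquad y=t_3-t_4,\qquad z=t_1+t_2-t_3-t_4.$$
The six roots are $x$, $y$ and $z\pm x\pm y$. Let $\Gamma$ be generated by
$s_1=(12)$ and $s_2=(34)$. Identify $\Lambda$ with $({\mathbb Z}/2)^2$ so
that $x,y,z$ have weights $(1,0),(0,1),(0,0)$, and put
$\sigma(\lambda,\mu)=(-1)^{\lambda_2\mu_1}$. Then $H$ is the twist of
$\Bbbk S_4$ by
$$J=\tfrac12(1\otimes1+1\otimes s_1+s_2\otimes1-s_2\otimes s_1).$$
The algebra $A$ is generated by $x,y,z$, with $yx=-xy$ and $z$ central.
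Writing products in $A$ by juxtaposition,
$$\jj\doteq\ar\doteq xyF,\qquad F=(z^2-x^2-y^2)^2-4x^2y^2.$$
We have $d_x=d_y=1$, while $\alpha=z+x+y$ has $\Lambda_\alpha=\Lambda$ and
$d_\alpha=2$. So $\jj$ is not a product of elements of degree one.

This can be seen directly. Up to conjugation,
$$\rho(ax+by+cz)=\begin{pmatrix}cz+ax&by\\ by&cz-ax\end{pmatrix},$$
which has determinant $c^2z^2-a^2x^2-b^2y^2$. If a nonzero form of this
shape were divisible by $z+x+y$, it would be divisible by all four forms
$z\pm x\pm y$, which is impossible in degree two. On the other hand,
$z+x+y$ divides $\Nm(\jj)$. The factorization given by Proposition
\ref{xxpro3.5} is
$$F=(z^2-x^2-y^2+2i\,xy)(z^2-x^2-y^2-2i\,xy).$$
\end{example}

\begin{example}
\label{xxex4.3}
Let $d\geq3$ be odd and let $\Gamma=({\mathbb Z}/d)^2$. Let $G$ be the
symmetric group of the set $\Gamma$, which contains $\Gamma$ as the group
of translations. Let $V$ be the permutation module with basis
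$\{t_a\mid a\in\Gamma\}$. Identify $\Lambda$ with $({\mathbb Z}/d)^2$, and
put $\sigma(\lambda,\mu)=\zeta^{\lambda_2\mu_1}$ for a primitive $d$th
root of unity $\zeta$. Then $A$ has generators $X_\lambda$, for
$\lambda\in\Lambda$, with relations
$$X_\lambda X_\mu=\zeta^{\lambda_2\mu_1-\lambda_1\mu_2}X_\mu X_\lambda,$$
and $A^H$ is the ring of symmetric polynomials in the $t_a$. The roots are
the forms $t_a-t_b$. A translation that preserves the pair $\{a,b\}$ has
order at most two, so it is trivial. Hence $\Lambda_\alpha=\Lambda$ and
$d_\alpha=d$ for every root $\alpha$.
\end{example}

\begin{proof}[Proof of Theorem \ref{xxthm0.4}]
Part (1) is Example \ref{xxex4.2}. Parts (2) and (3) follow by applying
Theorem \ref{xxthm0.5}(2,4) to Example \ref{xxex4.3}. In both examples all
$e_\alpha$ equal $2$, so $\jj\doteq\ar$. The fixed rings are commutative
polynomial rings by Lemma \ref{xxlem3.1}.
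\end{proof}

\begin{remark}
\label{xxrem4.4}
Let $L$ be a dual reflection group and $e\neq\lambda\in L$. The projection
$h\in\Bbbk^L$ onto $A^\lambda$ has image $f_\lambda A^e$. By
\eqref{E1.3.1} this lies in $vA$, where $v\in A_1$ labels the first edge
of a shortest path to $\lambda$. The same applies to the eigenspace
projections of a quasi-reflection of a quantum polynomial ring, by Theorem
\ref{xxthm1.2}(1,3). So Theorem \ref{xxthm0.4}(3) shows that the
reflection Hopf algebras of Example \ref{xxex4.3} contain no grouplike
element acting as a quasi-reflection. They also contain no nontrivial Hopf
subalgebra $\Bbbk^L$ for which $L$ is a dual reflection group for $A$.
\end{remark}

\end{document}
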